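\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}

\title[The optimal error term for the divisor graph]{The optimal error term for statistics of the divisor graph of $\{1,2,\ldots,n\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNew estimated sums of bounded statistics of the divisor graph with an error of $O(n\exp(-(1-\epsilon)\sqrt{\log n\log\log n}))$. We replace this by a smaller explicit function and show that it is the true size of the worst error: unconditionally up to a factor $\exp((\log n)^{1/4+o(1)})$, and asymptotically under the Riemann hypothesis. In particular the constant $1$ in the exponent cannot be increased. For statistics that come from additive graph parameters, as in the problems of primitive sets, path covers and geometric-progression-free sets, we raise the constant to $\sqrt2$, which is optimal for that class.
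\end{abstract}

\maketitle

\section{Previous work on statistics of the divisor graph}

In the \emph{divisor graph} of a set of positive integers, two elements are adjacent when one divides the other. Its independent sets are the \emph{primitive sets}. Cameron and Erd\H{o}s \cite{CE} conjectured that the number $Q(n)$ of primitive subsets of $[1,n]$ is $\alpha^{(1+o(1))n}$ for a constant $\alpha$. Angelo \cite{Angelo} proved this, and Liu, Pach and Palincza \cite{LPP} showed how to compute $\alpha$. Similarly, Mazet \cite{Mazet} showed that the least number $C(n)$ of disjoint paths covering the divisor graph of $[1,n]$ is asymptotic to $cn$, and Chadozeau \cite{Chad} supplied an error term.

McNew \cite{McNew} obtained strong error terms for these and other problems from a single theorem. Let $\Gamma(a,n)$ be the component of $a$ in the divisor graph of $[a,n]$, rooted at $a$. We call a real function $f(a,n)$ \emph{local} if it depends only on the isomorphism class of this rooted graph. We call it \emph{linearly local} if $f(a,n)=f(b,m)$ whenever $\Gamma(b,m)$ is a dilate of $\Gamma(a,n)$, which is a weaker condition. Write $P^+(d)$ for the largest prime factor of $d$, with $P^+(1)=1$, and $\log_k$ for the $k$-fold iterated logarithm. Put
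\[
V(y)=\prod_{p\le y}\Big(1-\frac1p\Big),\qquad \LL=\sqrt{\log n\log_2n},\qquad
C_f=\sum_{i\ge1}\sum_{P^+(d)\le i}\ \sum_{id\le t<(i+1)d}\frac{V(i)f(d,t)}{t(t+1)}.
\]

\begin{theorem}[McNew]\label{thm:mcnew}
If $f$ is linearly local and $|f|\le A$, then for every $\epsilon>0$
\[
\sum_{a\le n}f(a,n)=nC_f+O_\epsilon\big(An\,e^{-(1-\epsilon)\LL}\big).
\]
\end{theorem}

McNew later allowed $f$ to grow logarithmically \cite{McNew2}, and Davis \cite{Davis} applied the theorem to forbidden subgraphs. Both papers keep the same error term. We know of no earlier improvement to it, nor of any lower bound.

\section{Results and applications}

We study the worst possible error in Theorem \ref{thm:mcnew},
\[
\Delta(n)=\sup\Big\{\Big|\sum_{a\le n}f(a,n)-nC_f\Big|:\ f\text{ local},\ |f|\le1\Big\}.
\]
With $\gamma$ denoting Euler's constant, define
\[
\E(n)=2^{3/2}e^{1/2-\gamma}\,\frac{(\log n)^{1/4}}{(\log_2n)^{3/4}}\,\sqrt n\sum_{m\le\sqrt n}\frac1{P^+(m)}.
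\]

\begin{theorem}[Main Theorem]\label{thm:main}
The following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] Uniformly for linearly local $f$ with $|f|\le A$,
\[
\Big|\sum_{a\le n}f(a,n)-nC_f\Big|\le(1+o(1))A\,\E(n).
\]
\item[(ii)] We have $\Delta(n)\ge\E(n)\exp\big(-O((\log n)^{1/4}(\log_2n)^{3/4})\big)$.
\item[(iii)] If $\zeta(s)$ has no zeros in some half-plane $\Re s>\sigma$ with $\sigma<1$, then $\Delta(n)\ge\E(n)(\log n)^{-O(1)}$.
\item[(iv)] If the Riemann hypothesis holds, then $\Delta(n)\sim\E(n)$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are unconditional, and they give the following.

\begin{corollary}\label{cor:size}
We have
\[
\Delta(n)=n\exp\Big(-\sqrt{\log n\,\big(\log_2n+\log_3n-2-\log4+o(1)\big)}\Big).
\]
Moreover, there is a single local $f$ with $|f|\le1$ whose error is $(1+o(1))\Delta(n)$ along a sequence of $n$.
\end{corollary}

Thus Theorem \ref{thm:mcnew} is true with $\epsilon=0$, with room to spare, and false for every $\epsilon<0$.

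We have not proved the asymptotic formula (iv) unconditionally. The hypotheses of (iii) and (iv) have both been announced as theorems: the half-plane $\Re s>7/8$ by OpenAI \cite{OpenAI}, and the Riemann hypothesis by Alp\"oge (as reported in \cite[\S6.2]{Guo}). We have not verified these announcements, so we keep the hypotheses in the statement.

To get a constant larger than $1$ we must therefore know more about $f$, and in the applications we usually do. Call a real function $F$ on finite sets of positive integers an \emph{additive parameter with constant $A$} if
\begin{enumerate}
\item[(a)] $F(mS)=F(S)$ for every positive integer $m$;
\item[(b)] $F(S\cup S')=F(S)+F(S')$ when no element of either set divides an element of the other;
\item[(c)] $|F(S\cup\{v\})-F(S)|\le A$ for all $S$ and $v$.
\end{enumerate}
Then $f(a,n)=F([a,n])-F([a+1,n])$ is linearly local, $|f|\le A$, and $\sum_{a\le n}f(a,n)=F([1,n])$.

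\begin{theorem}\label{thm:additive}
For such $F$ and $f$, and every $\epsilon>0$,
\[
F([1,n])=nC_f+O_\epsilon\big(An\,e^{-(\sqrt2-\epsilon)\LL}\big).
\]
The supremum of the error over all $F$ with $A=1$ is $ne^{-(\sqrt2+o(1))\LL}$.
\end{theorem}

Let $m(n)$ count the maximal primitive subsets of $[1,n]$. Let $G(n)$ be the largest size, and $H(n)$ the number, of subsets of $[1,n]$ with no three-term geometric progression of integer ratio.

\begin{corollary}\label{cor:apps}
Each of $\log Q(n)$, $\log m(n)$, $C(n)$, $G(n)$ and $\log H(n)$ equals a constant times $n$ plus $O_\epsilon(ne^{-(\sqrt2-\epsilon)\LL})$. So do the extremal function and the logarithm of the counting function of every family in \cite[Theorem 1]{Davis}.
\end{corollary}

The idea behind Theorem \ref{thm:main} is that $\Delta(n)/2n$ is a total variation distance between the distribution of $\Gamma(a,n)$ and its limit. Graphs expected many times occur about as often as expected. Graphs expected much less than once cannot, since each occurs a whole number of times. We locate the boundary between the two kinds. For the lower bound we show that the abstract graph determines the integers it was built from.

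The decomposition in Section \ref{sec:triples} is McNew's. The total variation viewpoint, including the device of estimating only one of the two measures on the exceptional set, comes from the Kubilius model; see \cite{TenK,Gor}. Lemma \ref{lem:sieve}(b) uses a classical variance computation, as in \cite{HS}. Lemma \ref{lem:moment} follows the method of Hal\'asz and Tur\'an \cite{HaT}. The proof of (iv) factors out a prime, as is usual for smooth numbers in short intervals; see \cite{Jain} and its references.

\section{Primitive sets, path covers and geometric progressions}

\begin{proof}[Proof of Corollary \ref{cor:apps}]
Define each quantity with an arbitrary finite set $S$ in place of $[1,n]$. Property (a) is clear. So is (b), since paths and geometric progressions of integer ratio are connected in the divisor graph. For the families in \cite{Davis}, (a) and (b) follow at once from the axioms there. It remains to check (c).

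For a family of sets closed under taking subsets, adding a point to $S$ raises the largest size of a member contained in $S$ by $0$ or $1$. It multiplies the number of such members by a factor in $[1,2]$. This covers $Q$, $G$, $H$ and the families in \cite{Davis}. A new vertex changes the path cover number by at most $1$, because it can form a path alone, and deleting it splits a path into at most two.

Finally, each maximal independent set of an induced subgraph extends to one of the whole graph, and distinct sets have distinct extensions. A maximal independent set omitting a vertex $v$ remains maximal when $v$ is deleted. One containing $v$ corresponds to a maximal independent set of the graph with $v$ and its neighbors deleted. So adding $v$ multiplies their number by a factor in $[1,2]$. Now apply Theorem \ref{thm:additive}.
\end{proof}

Theorem \ref{thm:main} also improves the estimate in \cite{McNew2}, where $|f(a,n)|\ll\log(2n/a)$. For a given $n$, set $f(d,t)$ to zero when $\lfloor t/d\rfloor>n$. This preserves linear locality, leaves the sum unchanged, and changes $nC_f$ by $O(\log n)$. The error is therefore $O(\E(n)\log n)$.

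\section{Questions}

Our proof of (iv) needs $y$-smooth numbers in almost all intervals of nearly the shortest possible length, with $\log y\sim\LL/2$. The unconditional results in \cite{Jain} require larger $y$ and longer intervals.

\begin{question}
Can $\Delta(n)\sim\E(n)$ be proved without the Riemann hypothesis?
\end{question}

The parameters that show Theorem \ref{thm:additive} to be sharp are constructed for that purpose.

\begin{question}
What are the true orders of the error terms for $C(n)$ and $G(n)$?
\end{question}

\section{Proof of the Main Theorem: the upper bound}

From now on $n$ is large. An integer is \emph{$y$-smooth} if all its prime factors are at most $y$, and \emph{$y$-rough} if none is. The number of $y$-smooth integers up to $x$ is $\Psi(x,y)$.

\subsection{Smooth numbers}
Let $\rho$ be Dickman's function. For $u>1$ let $\xi(u)>0$ solve $e^\xi=1+u\xi$, and put $I(s)=\int_0^s(e^v-1)\,dv/v$. The function $\xi$ is increasing. As $u\to\infty$ we have $\xi(u)\sim\log u$, $\xi'(u)\ll1/u$, $I(\xi(u))\sim u$, and
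\begin{equation}\label{eq:rho}
-\frac{\rho'(u)}{\rho(u)}=\xi(u)\Big(1+O\Big(\frac1u\Big)\Big),\qquad
\log\rho(u)=-u\xi(u)+I(\xi(u))+O(\log u);
\end{equation}
see \cite[\S2]{HT} or \cite[Chapter III.5]{Ten}. As $x\to\infty$, Hildebrand \cite{Hild} gives
\begin{equation}\label{eq:hild}
\Psi(x,y)\sim x\rho(\log x/\log y)\qquad\text{uniformly for }\exp((\log_2x)^2)\le y\le x,
\end{equation}
and Erd\H{o}s, Ivi\'c and Pomerance \cite{EIP} give
\begin{equation}\label{eq:eip}
\sum_{m\le x}\frac1{P^+(m)}\sim x\int_2^x\rho\Big(\frac{\log x}{\log y}\Big)\frac{dy}{y^2}.
\end{equation}
For $0<\delta\le1/4$ let $Z(y,\delta)=\sum_{P^+(d)\le y}d^{\delta-1}$. Rankin's trick gives, for $x>0$,
\begin{equation}\label{eq:rankin}
\Psi(x,y)\le x^{1-\delta}Z(y,\delta),\qquad\sum_{d>x,\ P^+(d)\le y}\frac1d\le x^{-\delta}Z(y,\delta).
\end{equation}
Since $\log Z(y,\delta)=\sum_{p\le y}p^{\delta-1}+O(1)$, we have
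\begin{equation}\label{eq:Z}
\log Z(y,\delta)\ll y^\delta\log_2(3y),\qquad\log Z(y,\delta)=I(\delta\log y)+O(\log_2y).
\end{equation}
The second estimate holds when $y$ is large and $y^\delta\le(\log y)^2$, by the prime number theorem and partial summation.

\subsection{Two measures}\label{sec:triples}
A \emph{triple} is $(i,d,t)$ with $i\ge1$, $P^+(d)\le i$ and $id\le t<(i+1)d$. Give it the mass $\PP(i,d,t)=V(i)/(t(t+1))$. Summing over $t$ gives $V(i)/(i(i+1)d)$, and then summing over $d$ gives $1/(i(i+1))$. So $\PP$ is a probability measure.

To each $a\le n$ attach a triple as follows. Let $i=\lfloor n/a\rfloor$, write $a=d\ell$ with $d$ $i$-smooth and $\ell$ $i$-rough, and let $t=\lfloor n/\ell\rfloor$. Adjacent vertices of $[a,n]$ have ratio at most $i$, so they have the same $i$-rough part. Hence $\Gamma(a,n)=\ell\,\Gamma(d,t)$, and all vertices of $\Gamma(d,t)$ are $i$-smooth. Let $\nu(i,d,t)$ be the number of $a\le n$ with a given triple; it counts the $i$-rough $\ell\in(\frac n{t+1},\frac nt]$. For an interval $J$ of length $|J|$ write
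\[
R_y(J)=\#\{\ell\in J:\ell\text{ is $y$-rough}\}-V(y)|J|.
\]
Then $(\nu-n\PP)(i,d,t)=R_i((\frac n{t+1},\frac nt])$, and
\begin{equation}\label{eq:error}
\sum_{a\le n}f(a,n)-nC_f=\sum_{(i,d,t)}f(d,t)\,(\nu-n\PP)(i,d,t).
\end{equation}

\subsection{The critical range}
Put $\lambda=\frac12\log n$ and define $U$ by $U^2\xi(U)=\lambda$. Set
\[
\xi_0=\xi(U),\quad W=U\xi_0,\quad r=-\log\rho(U),\quad B=ne^{-W-r},\quad D=\sqrt n\,e^{-W+r/2}.
\]
Then
\begin{equation}\label{eq:param}
UW=\lambda,\quad e^{\xi_0}=1+W,\quad W\sim\LL/2,\quad\xi_0\sim\tfrac12\log_2n,\quad r=W-(1+o(1))U.
\end{equation}
Let $\I$ be the set of integers $i$ with $|\log i-W|\le W^{0.85}$. By \eqref{eq:rho} and \eqref{eq:hild},
\begin{equation}\label{eq:window}
\Psi(x,y)=xe^{-r+O(W^{0.85})}\quad\text{if }\log x=\lambda+O(W)\text{ and }\log y=W+O(W^{0.85}).
\end{equation}
For $i\le e^{3W}$ write $w=\log i$, and define $\delta_i=\xi(\lambda/w)/w$ if $w\ge W/4$ and $\delta_i=3/U$ otherwise. In both cases $i^{\delta_i}\ll W$. Put
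\[
X_i=n^{1-\delta_i/2}\,i^{-2+2\delta_i}Z(i,\delta_i).
\]
Call $i$ \emph{good} if none of $i-3,\ldots,i$ is prime.

\begin{lemma}\label{lem:saddle}
\leavevmode
\begin{enumerate}
\item[(a)] $\E(n)=BW^{O(1)}$.
\item[(b)] $\sum_{i\in\I}X_i\le BW^{O(1)}$ and $\sum_{i\notin\I,\ i\le e^{3W}}X_i\ll B\exp(-W^{0.7}/4)$.
\item[(c)] If $D'=D\exp(O(W^{0.95}))$, then $n\PP(i\in\I,\ d>D')\sim\E(n)/2$. This remains true if $i$ is also required to be good.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi(w)=w-\log\rho(\lambda/w)$, so that $\phi(W)=W+r\sim2W$. For $W/4\le w\le3W$, \eqref{eq:rho} gives
\[
\phi'(w)=1-\frac{W^2}{w^2}\cdot\frac{\xi(\lambda/w)}{\xi_0}+O(1/U).
\]
Thus $\phi'(w)=O(1)$. Since $\xi$ is increasing, integrating from $W$ gives
\begin{equation}\label{eq:phi}
\phi(w)\ge W+r+(w-W)^2/w-O(\log W).
\end{equation}
By \eqref{eq:eip}, $\sqrt n\sum_{m\le\sqrt n}1/P^+(m)\sim n\int_{\log2}^\lambda e^{-\phi(w)}dw$. The range $w\notin[W/4,3W]$ contributes $O(e^{-3W})$ to this integral, since $\rho(4U)=e^{-4W+o(W)}$. So by \eqref{eq:phi} the integral is $e^{-W-r}W^{O(1)}$, and it is asymptotic to its part with $|w-W|\le W^{0.85}$. This proves (a).

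If $W/4\le w=\log i\le3W$, then \eqref{eq:rho} and \eqref{eq:Z} give
\begin{equation}\label{eq:Zrho}
n^{-\delta_i/2}Z(i,\delta_i)=\rho(\lambda/w)W^{O(1)},
\end{equation}
so $X_i\le W^{O(1)}ne^{-\phi(w)}/i$. If $w<W/4$, then $i^{\delta_i}\ll W^{3/4}$, so $Z(i,\delta_i)=e^{o(W)}$ and $X_i\le ne^{-3W+o(W)}i^{-2}$. Now (b) follows from \eqref{eq:phi}.

For (c), let $i\in\I$ and $u'=\log D'/w$. By \eqref{eq:param},
\[
\frac\lambda w-u'=\frac{W-r/2+O(W^{0.95})}{w}=\frac12+\frac{1+o(1)}{2\xi_0}.
\]
Also $\xi(u)=\xi_0+o(1)$ for $u$ between $u'$ and $\lambda/w$. So \eqref{eq:rho} gives
\[
\rho(u')\sim e^{\xi_0/2+1/2}\rho(\lambda/w)\sim\sqrt{eW}\,\rho(\lambda/w).
\]
Apply partial summation, with \eqref{eq:hild} for $d\le n$, and \eqref{eq:rankin} and \eqref{eq:Zrho} for $d>n$. This yields
\[
\sum_{d>D',\ P^+(d)\le i}\frac1d\sim w\int_{u'}^{2\lambda/w}\rho(u)\,du\sim\frac{w\rho(u')}{\xi_0}.
\]
By Mertens' theorem, the triples with this $i$ and $d>D'$ have mass asymptotic to
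\[
e^{1/2-\gamma}\frac{\sqrt W}{\xi_0}\cdot\frac{e^{-\phi(\log i)}}i,\qquad\text{where }\frac{\sqrt W}{\xi_0}\sim\frac{\sqrt2(\log n)^{1/4}}{(\log_2n)^{3/4}}.
\]
Summing over $\I$ and comparing with the integral above proves the first claim. These masses vary by a bounded factor on dyadic ranges of $i$. A proportion $O(1/W)$ of each such range is not good, which gives the second claim.
\end{proof}

\subsection{Rough numbers in intervals}

\begin{lemma}\label{lem:sieve}
Let $y\ge1$ and $0<\delta\le1/4$, and let $J\subset(0,\infty)$ be an interval with $|J|\ge1$.
\begin{enumerate}
\item[(a)] $R_y(J)\ll|J|^{1-\delta}y^\delta Z(y,\delta)$.
\item[(b)] If $J$ is cut into $K$ intervals $J_k$, and $h\ge1$ and $1\le E\le|J|^{1/4}$, then
\[
\sum_k|R_y(J_k)|\ll Kh+|J|\Big(h^{-1/2}(\log2y)^{3/2}+(y/E)^\delta Z(y,\delta)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\le E\le|J|$, and let $q,q'$ run over squarefree $y$-smooth integers up to $E$. Put
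\[
\chi(\ell)=\sum_{q\mid\ell}\mu(q),\qquad V'=\sum_q\frac{\mu(q)}q,\qquad\eta=(y/E)^\delta Z(y,\delta).
\]
If $\ell$ is $y$-rough, then $\chi(\ell)=1$. Otherwise choose a prime $p\le y$ dividing $\ell$ and pair $q$ with $pq$; this shows $|\chi(\ell)|\le\#\{q\mid\ell:q>E/y\}$. So by \eqref{eq:rankin},
\begin{equation}\label{eq:trunc}
\sum_{\ell\in J}|\chi(\ell)-1_{\ell\text{ is $y$-rough}}|\le2\eta|J|,\qquad|V'-V(y)|\le\eta.
\end{equation}
Also $\sum_{\ell\in J}\chi(\ell)=V'|J|+O(\Psi(E,y))$. Taking $E=|J|$ proves (a).

For (b), let $\psi_q(x)$ be the number of multiples of $q$ in $(x,x+h]$, minus $h/q$. This function has period $q$ and mean zero, and $|\psi_q|\le1$. With $g=\gcd(q,q')$, a comparison of Fourier series shows that the mean of $\psi_q\psi_{q'}$ is $g^2/(qq')$ times the mean of $\psi_g^2$. The latter is $\{h/g\}(1-\{h/g\})\le h/g$. Hence
\[
\int_J\Big(\sum_q\mu(q)\psi_q(x)\Big)^2dx\le|J|h\prod_{p\le y}\Big(1+\frac3p\Big)+O(E^4)\ll|J|h(\log2y)^3.
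\]
By Cauchy--Schwarz and \eqref{eq:trunc}, the integral of $|R_y((x,x+h])|$ over the $x$ with $(x,x+h]\subset J$ is $\ll|J|(h^{1/2}(\log2y)^{3/2}+\eta h)$. Finally, $R_y(J_k)$ differs by $O(h)$ from $h^{-1}\int R_y((x,x+h])\,dx$, taken over the $x$ with $(x,x+h]\subset J_k$. Summing over $k$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may take $A=1$. Put $D_-=D\exp(-W^{0.9})$. Call a triple \emph{small} if either $i\in\I$ and $d\le D_-$, or $i\notin\I$, $i\le e^{3W}$ and $d\le\sqrt n/(i+1)$. Call it \emph{large} otherwise. By \eqref{eq:rankin}, the large triples with a given $i\notin\I$, $i\le e^{3W}$, have mass $O(X_i/n)$. Also $\PP(i>e^{3W})\ll e^{-3W}$. So Lemma \ref{lem:saddle} gives $n\PP(\text{large})\sim\E(n)/2$.

We claim that the small triples contribute $o(\E(n))$ to \eqref{eq:error}, uniformly in $f$. This suffices. Indeed, $\nu$ and $n\PP$ have the same total mass, so the claim for $f=1$ gives $\nu(\text{large})\sim\E(n)/2$. The large triples then contribute at most $\nu(\text{large})+n\PP(\text{large})\sim\E(n)$.

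To prove the claim, first let $d\le D'$, where $D'\le\sqrt n/(i+1)$. Each interval $(\frac n{t+1},\frac nt]$ then has length at least $1$. Lemma \ref{lem:sieve}(a) with $\delta=0.6\,\delta_i$ gives
\begin{align*}
\sum_{d\le D'}\sum_t|\nu-n\PP|(i,d,t)&\ll n^{1-\delta}i^{-2+3\delta}Z(i,\delta)\sum_{d\le D',\ P^+(d)\le i}d^{2\delta-1}\\
&\le X_i\Big(\frac{D'}{\sqrt n}\Big)^{\delta_i/5}\exp(W^{0.6+o(1)}),
\end{align*}
where we bounded $Z(i,\delta)$ by \eqref{eq:Z}. For $i\notin\I$ take $D'=\sqrt n/(i+1)$. For $i\in\I$ take $D'=D_1:=\sqrt n\exp(-W^{1.7})$, and note that $\delta_i\sim\xi_0/W$. In both cases Lemma \ref{lem:saddle} shows that the sum over $i$ is $o(\E(n))$.

There remain the triples with $i\in\I$ and $D_1<d\le D_-$. Fix $i$ and $d$, and let $J=(\frac n{(i+1)d},\frac n{id}]$, so that $|J|=n^{1/2+o(1)}$. As $t$ increases, $f(d,t)$ can change only when $t$ is $i$-smooth. This cuts $J$ into $K_{i,d}$ intervals, where $K_{i,d}-1$ is the number of $i$-smooth integers in $(id,(i+1)d)$. Apply Lemma \ref{lem:sieve}(b) with $h=\exp(W^{0.8})$, $E=n^{1/10}$ and $\delta=\delta_i$. Since $(i/E)^\delta Z(i,\delta)=e^{-W/5+o(W)}$, the pair $(i,d)$ contributes
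\[
\ll hK_{i,d}+\frac n{i^2d}\exp(-W^{0.8}/3).
\]
By \eqref{eq:rankin}, the sum of $n/(i^2d)$ over $i$-smooth $d>D_1$ is at most $X_i\exp(W^{0.7+o(1)})$. So the second terms total $o(\E(n))$. For the first terms let $Y=\exp(W+W^{0.85})$. Summing over $i$ before $d$ and using \eqref{eq:window},
\[
\sum_{i,d}K_{i,d}\ll\Psi(D_-,Y)\Psi(2YD_-,Y)=B\exp\big(-2W^{0.9}+O(W^{0.85})\big).
\]
After multiplication by $h$ this is still $o(\E(n))$.
\end{proof}

\section{Proof of the Main Theorem: the lower bounds}

Regard $\nu$ and $\PP$ as measures on isomorphism classes $\Gamma$ of rooted graphs, through $(i,d,t)\mapsto\Gamma(d,t)$. By \eqref{eq:error},
\begin{equation}\label{eq:tv}
\Delta(n)=\sum_\Gamma|\nu(\Gamma)-n\PP(\Gamma)|.
\end{equation}
The root of $\Gamma(d,t)$ has degree $i-1$, so the class determines $i$.

\subsection{Recovering the integers from the graph}

\begin{lemma}\label{lem:rigid}
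Let $i$ be good and sufficiently large. Let $(i,d,t)$ and $(i,d',t')$ be triples with $d,d'\le\exp((\log i)^3)$ and $t\le t'$. If $\Gamma(d,t)\cong\Gamma(d',t')$, then $d=d'$ and $(t,t']$ contains no $(i/2)$-smooth integer.
\end{lemma}

\begin{proof}
We first show that $\Gamma(d,t)$ contains every $(i/2)$-smooth integer in $[d,t]$ and every $i$-smooth integer in $[d,2d)$.

Given an $(i/2)$-smooth integer in $[d,t]$, multiply it by a power of $2$ to land in $(t/2,t]$, and then divide by an odd prime factor if there is one. The result lies in $[d,t]$. Repeating this leads to a power of $2$, so all these integers lie in one component.

Next let $m\in[d,2d)$ be $i$-smooth with a prime factor $p>i/2$. Then $p\le i-4$. Let $j$ be the least even integer with $mj\ge dp$. We have $mj<d(p+4)\le t$, and $j\le i$, so $j$ is $(i/2)$-smooth. Thus $m$ is connected through $mj$ to $mj/p\in[d,2d)$, which has fewer prime factors exceeding $i/2$. By induction $m$ lies in the component just found. This applies in particular to $m=d$, which proves the assertion.

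Let $v_2$ denote the $2$-adic valuation. Each $i$-smooth integer below $d$ is uniquely $m/2^k$ with $m\in[d,2d)$ and $1\le k\le v_2(m)$. So, if $\mathcal B$ is the set of even vertices of $\Gamma(d,t)$ below $2d$,
\begin{equation}\label{eq:invariant}
\sum_{m\in\mathcal B}v_2(m)=\Psi(d-1,i).
\end{equation}
We show that an isomorphism $\varphi:\Gamma(d,t)\to\Gamma(d',t')$ preserves this sum.

A vertex $m$ has $O((\log i)^3)$ prime factors. So the number of its divisors up to $i$ is at most $i^{3/4}\prod_{p\mid m}(1-p^{-3/4})^{-1}\le i^{4/5}$. Therefore
\[
\deg m=id/m+O(i^{4/5}),
\]
and the same holds in the other graph. It follows that $\varphi(m)/d'=(1+O(i^{-1/5}))m/d$ for $m\le6d$. The ratio of the larger to the smaller of two adjacent vertices is an integer, so
\[
\varphi(jm)=j\varphi(m)\qquad\text{whenever $m$ is a vertex and }jm\le6d.
\]
The same statements hold for $\varphi^{-1}$.

Let $m\le6d$ be an even vertex. Put $m^*=m/2$ if $m\ge2d$, and $m^*=3m/2$ otherwise. Then $m^*$ is a vertex, $m^*\le6d$, and $v_2(m^*)=v_2(m)-1$. Also $2\varphi(m^*)$ equals $\varphi(m)$ or $3\varphi(m)$. By induction, $v_2(\varphi(m))\ge v_2(m)$ for all vertices $m\le6d$. By symmetry, equality holds for $m\le3d$.

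If $m\in\mathcal B$, then $\varphi(m)$ is even and less than $3d'$. In fact $\varphi(m)<2d'$, since otherwise $\varphi(m)/2$ would be a vertex with preimage $m/2<d$. By symmetry, $\varphi$ maps $\mathcal B$ onto the corresponding set of the other graph. Now \eqref{eq:invariant} gives $\Psi(d-1,i)=\Psi(d'-1,i)$. As $d$ and $d'$ are $i$-smooth, $d=d'$.

Finally, $\Gamma(d,t)\subseteq\Gamma(d,t')$ and the two have the same size, so they are equal. By the first step, $(t,t']$ contains no $(i/2)$-smooth integer.
\end{proof}

Call a triple \emph{light} if $i\in\I$ is good, $d\le n$, and there are $(i/2)$-smooth integers $s\le t<s'$ with $1/s-1/s'\le1/n$.

\begin{lemma}\label{lem:light}
$\Delta(n)\ge(2-o(1))\,n\PP(\text{light})$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the class of a light triple $(i,d,t)$. By Lemma \ref{lem:rigid}, any triple $(i,d',t')$ in this class has either $d'=d$ and $s\le t'<s'$, or $d'>\exp((\log i)^3)$. The first kind has total mass at most $V(i)/n$. The second has mass at most $n^{-2}$, by \eqref{eq:rankin} and \eqref{eq:Z} with $\delta=1/\log i$. So $n\PP(\Gamma)=o(1)$. Since $\nu(\Gamma)$ is an integer,
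\[
|\nu(\Gamma)-n\PP(\Gamma)|\ge(1-o(1))\big(\nu(\Gamma)+n\PP(\Gamma)\big).
\]
Let $\mathcal C$ be the set of these classes. The total masses agree, so the other classes contribute at least $n\PP(\mathcal C)-\nu(\mathcal C)$ to \eqref{eq:tv}, and also at least $0$. Adding the two contributions proves the lemma.
\end{proof}

\subsection{Gaps between smooth numbers}
We need three standard estimates, in which $\ii=\sqrt{-1}$. The first is the mean value theorem \cite[Theorem 9.1]{IK}:
\begin{equation}\label{eq:mvt}
\int_{-T}^T\Big|\sum_{m\le N}a_mm^{-\ii\tau}\Big|^2d\tau\ll(T+N)\sum|a_m|^2.
\end{equation}
The second is that, for $2\le N\le T$ and $|\tau|\le T$,
\begin{equation}\label{eq:vino}
\sum_{N<m\le2N}m^{-1+\ii\tau}\ll\frac1{1+|\tau|}+N^{-(\log N/\log T)^2/134}.
\end{equation}
For $|\tau|\ge N$ this follows by partial summation from Vinogradov's bound, in the form of \cite[Theorem 2]{Ford}. For $|\tau|<N$ the sum equals the corresponding integral up to $O(1/N)$. The third is that, if $\zeta(s)\ne0$ for $\Re s>\sigma$, where $1/2\le\sigma<1$, then for $x\ge2$ and all real $\tau$
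\begin{equation}\label{eq:primes}
\sum_{q\le x}\Lambda(q)q^{-\ii\tau}=\frac{x^{1-\ii\tau}}{1-\ii\tau}+O\big(x^\sigma\log^3(x(2+|\tau|))\big).
\end{equation}
This is Perron's formula, truncated at height $\asymp x$ and moved to $\Re s=\sigma+1/\log x$.

Put $y=e^W$, $k_1=\lceil U\rceil$ and $T=y^{k_1}\ge\sqrt n$. Let $\Phi(\tau)$ be the average of $p^{-\ii\tau}$ over the primes in $(y/2,y]$.

\begin{lemma}\label{lem:moment}
For a suitable integer $K>k_1$ with $K=U+O(1)$,
\[
\int_{-T}^T|\Phi(\tau)|^{2K}d\tau\le L,\qquad\text{where }W^2\le L\le W^{O(\sqrt U)}.
\]
Under the hypothesis of Theorem \ref{thm:main}(iii) we may take $L=W^2$.
\end{lemma}

\begin{proof}
For $1\le k\le k_1$ write $\Phi(\tau)^k=\sum a_mm^{-\ii\tau}$, a sum over $(y/2)^k<m\le y^k$. Then $\sum a_m=1$ and $0\le ma_m\le k!(3W)^k\le W^{3k}$. By \eqref{eq:mvt} and \eqref{eq:param},
\begin{equation}\label{eq:crude}
\int_{-T}^T|\Phi|^{2k_1}\le y^4.
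\end{equation}
For measurable $\mathcal T\subseteq[-T,T]$, duality and Schur's test give
\[
\int_{\mathcal T}|\Phi|^{2k}\le\Big(\sum_mma_m^2\Big)\sup_{\tau\in\mathcal T}\int_{\mathcal T}\Big|\sum_{(y/2)^k<m\le y^k}m^{-1+\ii(\tau-\tau')}\Big|\,d\tau'.
\]
By \eqref{eq:vino} this is at most $W^{7k}(1+|\mathcal T|y^{-c_1k^3/U^2})$, for an absolute $c_1>0$. Apply this to
\[
\mathcal T_k=\{|\tau|\le T:|\Phi(\tau)|\ge y^{-c_1k^2/(4U^2)}\},
\]
for $k$ between $k_0=\lceil4\sqrt{U/c_1}\rceil$ and $k_2=\lfloor U/2\rfloor$. The integral is at least $|\mathcal T_k|y^{-c_1k^3/(2U^2)}$. As $y^{1/U}>W$, we have $y^{c_1k^3/(2U^2)}\ge W^{8k}$. So the term containing $|\mathcal T_k|$ can be absorbed, and
\[
\int_{\mathcal T_k}|\Phi|^{2k}\le2W^{7k}.
\]
Take $K=k_1+\lceil40/c_1\rceil$. The set $\mathcal T_{k_0}$ contributes at most $2W^{7k_0}$ to the integral of $|\Phi|^{2K}$. For $k_0<k\le k_2$, on $\mathcal T_k\setminus\mathcal T_{k-1}$ we have $|\Phi|^{2(K-k)}\le|\Phi|^U\le W^{-c_1(k-1)^2/4}$. So these sets contribute $o(1)$ in total. Outside $\mathcal T_{k_2}$ we have $|\Phi|\le y^{-c_1/20}$, and \eqref{eq:crude} bounds the contribution by $1$.

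Given a zero-free half-plane, \eqref{eq:primes} yields $\Phi(\tau)\ll(1+|\tau|)^{-1}+y^{-2c_2}$ on $[-T,T]$, for some $c_2>0$. Take $K=k_1+\lceil2/c_2\rceil$. The set where $|\Phi|\le y^{-c_2}$ contributes at most $1$, by \eqref{eq:crude}. Elsewhere $|\Phi|^{2K}\le|\Phi|^2\ll(1+|\tau|)^{-2}$. So the integral is $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
Choose, independently and uniformly, $K$ primes in $(y/2,y]$, an integer $m\in(y/2,y]$, and a real $\vartheta\in[0,1/T]$. Let $b$ be the product of the primes, and put $v=\log(bm)+\vartheta$. The density $g$ of $v$ is supported in an interval of length $O(K)$. If $b',m'$ are independent copies of $b,m$, the Fej\'er kernel and Lemma \ref{lem:moment} give
\[
\int g^2\le T\cdot\operatorname{Prob}\big(|\log(bm)-\log(b'm')|\le1/T\big)\ll\int_{-T}^T|\Phi|^{2K}\le L.
\]
So $v$ lies in a given set of Lebesgue measure $\kappa$ with probability $O(\sqrt{\kappa L})$.

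Let $t=\lfloor e^v\rfloor$, and let $s\le t<s'$ be consecutive $y$-smooth integers. Then $bm\le s$, so $0\le v-\log s\le1/T$. In the relevant range at most $O(KT/L^2)$ consecutive pairs have $\log(s'/s)>L^2/T$. The corresponding values of $v$ form a set of measure $O(K/L^2)$, which has probability $o(1)$. Outside this event,
\[
\frac1s-\frac1{s'}\le\frac{L^2}{T(y/2)^{K+1}}\le\frac1n.
\]

Now consider the $y$-smooth $d\in(b/8,b/4]$. As $\log b/\log y=U+O(1)$, there are at least $be^{-r}W^{-O(1)}$ of them, by \eqref{eq:rho} and \eqref{eq:hild}. For each, $i=\lfloor t/d\rfloor=\lfloor mbe^\vartheta/d\rfloor$ lies in $[2y,9y]$. With $b,d,\vartheta$ fixed, distinct $m$ give distinct $i$, so $i$ is good with probability $1-O(1/W)$. By Markov's inequality, with probability $1-o(1)$ at least half of these $d$ give a good $i$.

Hence, with probability $1-o(1)$, there are at least $e^{v-W-r}W^{-O(1)}$ light triples with last entry $\lfloor e^v\rfloor$ and $i\le9y$. The set of $v$ with this property must have Lebesgue measure $\gg1/L$. Since $1/(t(t+1))=\int_{\log t}^{\log(t+1)}e^{-v}dv$, we obtain
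\[
n\PP(\text{light})\ge BW^{-O(1)}/L.
\]
Lemmas \ref{lem:saddle}(a) and \ref{lem:light} finish the proof, as $\sqrt U\log W\asymp(\log n)^{1/4}(\log_2n)^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
We choose new parameters:
\[
z=\tfrac12e^{W-W^{0.85}},\quad S=\sqrt n\,e^{(r+W^{0.95})/2},\quad T=\frac{6n}S,\quad N=e^{r+2W^{0.9}},\quad M=\frac SN.
\]
Then $T\le M$, and $e^3N\le z$ by \eqref{eq:param}. Let $\mathcal X$ be the set of $v$ for which no $z$-smooth $s$ has $v-1/T\le\log s<v$. We first show that $\mathcal X$ is sparse beyond $\log S$.

The set $\mathcal M$ of $z$-smooth integers in $(M,2M]$ has size $Me^{-r+O(W^{0.85})}$, by \eqref{eq:rho} and \eqref{eq:hild}. Let $\omega$ be the uniform probability measure on their logarithms. Let $\beta$ have mass $\Lambda(q)/q$ at $\log q$ for $e^{-3}N<q\le e^3N$, and let $\beta_0$ be Lebesgue measure on $[\log N-3,\log N+3]$. Put $k=T\,1_{(0,1/T]}$. Then $\omega*\beta*k$ vanishes on $\mathcal X$, while $\omega*\beta_0*k=1$ on $[\log S-1,\log S+1]$. By \eqref{eq:primes} with $\sigma=1/2$,
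\[
\widehat\beta(\tau)-\widehat{\beta_0}(\tau)\ll N^{-1/2}\log^3(N(2+|\tau|)).
\]
Apply Plancherel's theorem, and then \eqref{eq:mvt} on dyadic ranges of $\tau$. The measure of $\mathcal X\cap[\log S-1,\log S+1]$ is
\begin{align*}
&\ll\frac1N\int|\widehat\omega(\tau)|^2\min\Big(1,\frac{T^2}{\tau^2}\Big)\log^6(N(2+|\tau|))\,d\tau\\
&\ll\frac{M(\log n)^6}{N|\mathcal M|}=e^{-2W^{0.9}+O(W^{0.85})}.
\end{align*}
If $v\notin\mathcal X$, then $v+\log2\notin\mathcal X$. So $\mathcal X\cap[\log S,3\log n]$ has measure at most $e^{-W^{0.9}}$.

Consider the triples with $i\in\I$ good and $D\exp(W^{0.95})<d\le n$. By Lemma \ref{lem:saddle}(c) their mass is asymptotic to $\E(n)/2n$; the triples with $d>n$ are negligible by \eqref{eq:rankin} and Lemma \ref{lem:saddle}(b). They satisfy $S\le t\le n^2$ and $z\le i/2$.

Suppose that some $v\in[\log t,\log(t+1))$ has $v\notin\mathcal X$ and $v+2/T\notin\mathcal X$. Then there are $z$-smooth $s\le t<s'$ with $s\ge S/2$ and $\log(s'/s)\le3/T$. Thus $1/s-1/s'\le1/n$ and the triple is light. The remaining values of $t$ therefore satisfy $\sum1/(t+1)\le2e^{-W^{0.9}}$. By \eqref{eq:hild}, \eqref{eq:window} and the monotonicity of $\rho$, the number of our triples with a given $t$ is at most
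\[
\Psi\big(te^{-W+W^{0.85}},e^{W+W^{0.85}}\big)\le te^{-W-r+O(W^{0.85})}.
\]
So those that are not light have mass at most $(B/n)e^{-W^{0.9}+O(W^{0.85})}=o(\E(n)/n)$. Lemma \ref{lem:light} now gives $\Delta(n)\ge(1-o(1))\E(n)$, and part (i) gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:size}]
By (i), (ii) and Lemma \ref{lem:saddle}(a), $\log(n/\Delta(n))=W+r+o(U)=2W-(1+o(1))U$. The square of this is $4\lambda(\xi_0-1+o(1))$. By \eqref{eq:param}, $\xi_0=\frac12(\log_2n+\log_3n)-\log2+o(1)$, which gives the formula.

For the second statement, note that the triples with $i>n$ contribute at most $1$ to \eqref{eq:tv}. Those with any fixed $i$ contribute at most $n^{1/2+o(1)}$. Indeed, each triple with $d\le\sqrt n$ contributes $O_i(1)$, each larger $d$ contributes $O(n/d)$, and $\Psi(x,i)=x^{o(1)}$. Take a rapidly increasing sequence $n_k$. On the classes with $n_{k-1}<i\le n_k$, let $f$ be the sign of $\nu(\Gamma)-n\PP(\Gamma)$ at $n=n_k$. The error at $n_k$ is then $\Delta(n_k)+O(n_k^{2/3})$.
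\end{proof}

\section{Proof of the theorem on additive parameters}

\begin{proof}[Proof of Theorem \ref{thm:additive}]
Take $A=1$ and let $\epsilon>0$ be small. For $y=1,2,4,\ldots$ let $\mathcal S$ be the set of $2y$-smooth integers, and define
\[
g_y(x)=F\big(\mathcal S\cap(x/2y,x]\big)-F\big(\mathcal S\cap(x/y,x]\big).
\]
Adjacent integers in $(n/2y,n]$ have the same $2y$-rough part. So by (a) and (b),
\begin{equation}\label{eq:layer}
F((n/2y,n])-F((n/y,n])=\sum_{\ell\ 2y\text{-rough}}g_y(n/\ell).
\end{equation}
By (c), $|g_y(x)|\le\Psi(x/y,2y)$. The total variation of $g_y$ on $(0,x]$ is at most $4\Psi(x,2y)$, since each smooth number enters and leaves each of the two sets once.

We compare \eqref{eq:layer} with $nc_y=V(2y)\int_0^\infty g_y(n/\ell)\,d\ell$. Here $c_y$ does not depend on $n$, and $|c_y|\le1/y$. Let $0<\delta\le1/4$ and $Z=Z(2y,\delta)$. By \eqref{eq:rankin}, the range $\ell\le y$ contributes $O(n^{1-\delta}y^{-1+2\delta}Z/\delta)$ to both the sum and the integral. The range $\ell>n$ contributes nothing.

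Cover the rest by ranges $(X,2X]$ with $y\le X\le n$, and cut each into $y$ intervals $J$ of equal length. By partial summation, the error on $J$ is at most the supremum plus the variation of $g_y(n/\ell)$ on $J$, multiplied by $\sup_{J'\subseteq J}|R_{2y}(J')|$. The suprema and variations add up to at most
\[
y\Psi\Big(\frac n{Xy},2y\Big)+4\Psi\Big(\frac nX,2y\Big)\ll y^\delta\Big(\frac nX\Big)^{1-\delta}Z.
\]
Lemma \ref{lem:sieve}(a) gives $R_{2y}(J')\ll(X/y)^{1-\delta}y^\delta Z$; for $|J'|<1$ this is trivial. So \eqref{eq:layer} equals
\begin{equation}\label{eq:layererror}
nc_y+O\big(n^{1-\delta}y^{-1+3\delta}Z^2(\log n+1/\delta)\big).
\end{equation}

For $y\le e^{2\LL}$ put $w=\max(\log2y,\LL/4)$ and $\delta=(\frac12-\epsilon)(\log_2n)/w$. Then $(2y)^\delta\le(\log n)^{1/2-\epsilon}$, so $Z=e^{o(\LL)}$ by \eqref{eq:Z}. The error in \eqref{eq:layererror} is
\[
\le n\exp\Big(-\log y-\Big(\frac12-\epsilon\Big)\frac{\LL^2}w+o(\LL)\Big)\le n\exp\big(-(\sqrt{2-4\epsilon}+o(1))\LL\big).
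\]
Sum over these $y$. By (c) and $|c_y|\le1/y$, the larger $y$ account for $O(ne^{-2\LL})$. After renaming $\epsilon$, this proves the estimate with the constant $\sum_yc_y$, which equals $C_f$ by Theorem \ref{thm:main}(i).

For sharpness, let $y=e^{\LL/\sqrt2}$, let $\mathcal P$ be the set of primes in $(y^{1-\epsilon},y]$, and let $k$ be the least integer with $y^{(1-\epsilon)k}>n$. A \emph{star} is a set of integers $\{m,m/p_1,\ldots,m/p_k\}$ with distinct $p_j\in\mathcal P$. Let $F(S)$ be the largest number of disjoint stars in $S$. This is an additive parameter with constant $1$, and $F([1,n])=0$.

On the other hand, $\sum_{p\in\mathcal P}1/p\asymp_\epsilon1$. So the integers with exactly $k$ distinct prime factors in $\mathcal P$ have density at least $e^{-O_\epsilon(k)}/k!$. Each is the largest element of one star, and each of these stars meets at most $(k+1)(y+1)$ of them. Choosing stars greedily gives
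\[
C_f=\lim_{N\to\infty}\frac{F([1,N])}N\ge\frac{e^{-(1+o(1))k\log k}}y\ge e^{-(\sqrt2+O(\epsilon))\LL}.
\]
The error at $n$ for this $F$ is $nC_f$, which completes the proof.
\end{proof}

\end{document}
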